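\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large Signaling cascades of single-site futile cycles:\\
stable oscillations occur with two layers,\\ and chaos with three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cascade of single-site phosphorylation cycles, without feedback and without shared phosphatases, has exactly one positive steady state for given rate constants and total amounts. We show that, under mass action kinetics, this steady state can be unstable as soon as there are two layers. For two layers the threshold is exact: instability is possible if and only if the unbinding constant of the first phosphatase is less than $1/8$ of its catalytic constant. Every cascade with at least two layers admits stable periodic orbits. Every cascade with at least three layers admits horseshoes, and also arbitrarily many coexisting stable periodic orbits. The existence results extend to multisite layers, which answers a question of Hell and Rendall.
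\end{abstract}

\tableofcontents

\section{Introduction}

The signaling cascade with $L$ layers,
\begin{equation}\label{net}
\begin{aligned}
S_i+P_{i-1}&\;\overset{k_i^+}{\underset{k_i^-}{\rightleftharpoons}}\;C_i\;\overset{k_i}{\longrightarrow}\;P_i+P_{i-1},\\
P_i+F_i&\;\overset{l_i^+}{\underset{l_i^-}{\rightleftharpoons}}\;D_i\;\overset{l_i}{\longrightarrow}\;S_i+F_i,
\end{aligned}
\qquad i=1,\dots,L,
\end{equation}
is a classical model of signal transmission in cells \cite{GK81}. In layer $i$, a protein switches between an inactive form $S_i$ and an active form $P_i$. The active form is the kinase of the next layer, and $P_0$ is an external kinase. Each layer has its own phosphatase $F_i$. The species $C_i$ and $D_i$ are enzyme--substrate complexes.

We use the same letter for a species and for its concentration. With $C_{L+1}:=0$, mass action kinetics gives
\begin{equation}\label{ode}
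\begin{cases}
\dot S_i=-k_i^+S_iP_{i-1}+k_i^-C_i+l_iD_i,\\
\dot C_i=k_i^+S_iP_{i-1}-(k_i^-+k_i)C_i,\\
\dot P_i=k_iC_i-l_i^+P_iF_i+l_i^-D_i-\dot C_{i+1},\\
\dot D_i=l_i^+P_iF_i-(l_i^-+l_i)D_i,\\
\dot F_i=-\dot D_i,\qquad \dot P_0=-\dot C_1.
\end{cases}
\end{equation}
We call $\kappa_i:=k_i^-/k_i$ and $\rho_i:=l_i^-/l_i$ the \emph{unbinding ratios}.

Feliu, Knudsen, Andersen and Wiuf \cite{FKAW12} proved that \eqref{ode} has exactly one positive steady state for each choice of rate constants and total amounts. Must it be stable, and must all solutions converge to it? For $L=1$ the answer is yes \cite{AS08}. For $L\ge2$ the question has, to our knowledge, remained open. It is a basic case of the problem of deciding which modification networks can oscillate \cite{CS18}.

The known results on reduced models point towards stability. Ventura, Sepulchre and Merajver \cite{VSM08} observed that the sequestration of $P_i$ in $C_{i+1}$ acts on the upper layers, and found damped oscillations. Hell and Rendall \cite{HR16} proved global convergence for the Michaelis--Menten reduction with $L=2$. Sustained oscillations were found instead in cascades where a two-site layer lies below a one-site layer, numerically in \cite{QNKS07} and rigorously in \cite{HR16}. The latter paper does not establish stability of its periodic orbits, and it leaves open whether oscillations occur with the two layers in the opposite order. The numerical evidence for chaos in \cite{ZG10,YOU21} also concerns networks with two-site cycles.

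We answer the question negatively for every $L\ge2$. For $L=2$, instability is possible precisely when $\rho_1<1/8$ (Thm.~\ref{thm:threshold}). Stable periodic orbits occur for all $L\ge2$. For $L\ge3$ there are horseshoes, and the number of stable periodic orbits is unbounded, whatever the unbinding ratios (Thm.~\ref{thm:main}). Cor.~\ref{cor:multi} extends these existence results to layers with any number of sites.

Our starting point is Vassena's exclusion of Hopf bifurcation in the mass action dual futile cycle \cite{Vas26}. He treats the partial derivatives of the rates as independent symbols, and determines which constraints mass action imposes on them. He adds substrates to their complexes and takes a Schur complement, which confines any instability to a coupling of low rank. A positivity certificate then decides the matter. We follow the same steps. For the cascade there are no constraints, the coupling between two layers has rank one, and the certificate contains one term of indefinite sign. That term shows where to look for oscillations.

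Sec.~\ref{sec:prelim} collects the structural tools, and Sec.~\ref{sec:threshold} proves the threshold. Sec.~\ref{sec:hopf} constructs a supercritical Hopf bifurcation with two layers. Sec.~\ref{sec:three} reduces three layers to a bouncing ball coupled to a linear oscillator. Sec.~\ref{sec:main} assembles the main theorem, and Sec.~\ref{sec:conclusion} lists what remains open.

\paragraph{Disclaimer.} This paper was written by an AI model. No step relies on, or was checked by, computer algebra or simulation.

\section{Structural preliminaries}\label{sec:prelim}

\paragraph{The conserved quantities.} The $2L+1$ total amounts
\[
P_0+C_1,\qquad F_i+D_i,\qquad S_i+C_i+P_i+D_i+C_{i+1}
\]
are constant along solutions. Fixing them defines a compatibility class of dimension $3L$. The \emph{parameters} are the rate constants and the total amounts. All dynamical notions refer to the positive part of one class.

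A periodic orbit is \emph{stable} if its nontrivial Floquet multipliers lie in the open unit disk. A \emph{horseshoe} is a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols. It carries positive topological entropy and infinitely many periodic orbits. At a \emph{supercritical Hopf bifurcation}, a simple pair of eigenvalues crosses the imaginary axis transversally, the first Lyapunov coefficient is negative, and all other eigenvalues have negative real part. Such a bifurcation creates a stable periodic orbit.

\paragraph{The steady-state variables.} The Jacobian of \eqref{ode} depends only on the $8L$ symbols
\begin{equation}\label{symbols}
a_i=k_i^+P_{i-1},\quad b_i=k_i^+S_i,\quad c_i=l_i^+F_i,\quad f_i=l_i^+P_i,\quad k_i,\ k_i^-,\ l_i,\ l_i^-.
\end{equation}
In the dual futile cycle, the corresponding symbols satisfy two equations at a steady state \cite{Vas26}. Here they satisfy none.

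\begin{prop}[No mass action constraints]\label{prop:free}
Every choice of $8L$ positive values for the symbols \eqref{symbols} is realized at a positive steady state of \eqref{ode}.
\end{prop}

\begin{proof}
A positive state is steady if and only if, for all $i$,
\[
a_iS_i=(k_i^-+k_i)C_i,\qquad k_iC_i=l_iD_i,\qquad c_iP_i=(l_i^-+l_i)D_i.
\]
Set $P_0=1$ and proceed by induction on $i$. Given $P_{i-1}$, put $k_i^+=a_i/P_{i-1}$ and $S_i=b_i/k_i^+$. The three equations then define $C_i$, $D_i$ and $P_i$, in this order. Finally, put $l_i^+=f_i/P_i$ and $F_i=c_i/l_i^+$.
\end{proof}

\paragraph{The rank-one eigenvalue problem.} Let $L=2$, and introduce the sums $Q=S_1+C_1$ and $R=P_2+D_2$. We abbreviate
\begin{gather*}
l=l_1,\qquad d=f_1+l_1^-,\qquad e=a_1k_1,\qquad s=a_1+b_1+k_1^-+k_1,\\
s_2=a_2+k_2^-+k_2,\qquad t_2=c_2+f_2+l_2^-+l_2.
\end{gather*}
Write $\Delta$ for the deviation from the steady state, and $p=\Delta P_1$. The linearization on a compatibility class is
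\begin{equation}\label{lin}
\begin{aligned}
\Delta\dot D_1&=c_1p-(l+d)\Delta D_1, & \Delta\dot C_2&=b_2p-a_2\Delta R-s_2\Delta C_2,\\
\Delta\dot Q&=l\Delta D_1-k_1\Delta C_1, & \Delta\dot R&=k_2\Delta C_2-l_2\Delta D_2,\\
\Delta\dot C_1&=a_1\Delta Q-s\Delta C_1, & \Delta\dot D_2&=c_2\Delta R-t_2\Delta D_2,
\end{aligned}
\end{equation}
with $p=-(\Delta D_1+\Delta Q+\Delta C_2)$. Let $G$ be its matrix, and let $G_1,G_2$ be the matrices of the left and right columns of \eqref{lin} with $p$ replaced by zero. Then $G$ differs from $\operatorname{diag}(G_1,G_2)$ by a matrix of rank one. Solving each column for its response to $p$, Schur's formula gives
\begin{equation}\label{schur}
\det(\lambda-G)=\det(\lambda-G_1)\det(\lambda-G_2)\,\bigl(1+c_1Y(\lambda)+Z(\lambda)\bigr),
\end{equation}
where
\[
Y(\lambda)=\frac{1}{\lambda+l+d}\left(1+\frac{l(\lambda+s)}{\lambda^2+s\lambda+e}\right),
\qquad
Z(\lambda)=\cfrac{b_2}{\lambda+s_2+\cfrac{a_2k_2}{\lambda+\cfrac{c_2l_2}{\lambda+t_2}}}\;.
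\]

\begin{lemma}\label{lem:schur}
Let $\Re\lambda\ge0$. Then $\Re Z(\lambda)>0$, and $\lambda$ is an eigenvalue of $G$ if and only if $1+c_1Y(\lambda)+Z(\lambda)=0$.
\end{lemma}

\begin{proof}
The three denominators in $Z$, read from the bottom up, have positive real part. Hence so does $Z$. Their product is $\det(\lambda-G_2)$, which is therefore nonzero. Also $\det(\lambda-G_1)=(\lambda+l+d)(\lambda^2+s\lambda+e)\ne0$. Now apply \eqref{schur}.
\end{proof}

\paragraph{Lifting from smaller networks.} We use the following standard fact.

\begin{lemma}[Persistence]\label{lem:pers}
Consider a smooth system
\[
\dot x=f(x,y,\eps),\qquad \eps^j\dot y=g(x,y,\eps),\qquad j\ge1.
\]
Assume that $g(x,h(x),0)=0$ for a smooth function $h$ on an open set $U$, and that $D_yg(x,h(x),0)$ is Hurwitz stable there. Then any finite collection of stable periodic orbits, any horseshoe, and any supercritical Hopf bifurcation of $\dot x=f(x,h(x),0)$ in $U$ persists in the full system, near the graph of $h$, for all small $\eps>0$.
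\end{lemma}

Indeed, treat $\eps^j$ as an independent parameter. Over any relatively compact open subset of $U$, and for any finite $r$, Fenichel's theorem \cite{Fen79} gives a locally invariant $C^r$ graph that attracts at a rate of order $\eps^{-j}$. The vector field on it converges in $C^r$ to the reduced one, jointly in any further parameters. Hyperbolic sets persist under $C^1$-small perturbations \cite[Sec.~18.2]{KH95}, and nondegenerate Hopf bifurcations persist by the implicit function theorem. If $y$ is absent, the lemma describes a regular perturbation.

The next lemma is in the spirit of the inheritance results of Banaji \cite{Ban18,Ban23} and of the reductions in \cite{HR16}.

\begin{lemma}[Lifting]\label{lem:lift}
The three kinds of behavior in Lemma~\ref{lem:pers} survive each of the following operations, for suitable values of the new parameters.
\begin{enumerate}
\item Replace a conversion $X\to X'$ by $X\rightleftharpoons H\to X'$, with a new complex $H$ and any prescribed unbinding ratio.
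\item Replace $X\rightleftharpoons H\to X'$ by $X+E\rightleftharpoons H\to X'+E$, with a new enzyme $E$ and the same unbinding ratio.
\item Append a layer, with any prescribed unbinding ratios, at the bottom of a cascade.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $k$ be the old constant and $\kappa$ the ratio. Take the constants $(1+\kappa)k$ for binding, $\kappa/\eps$ for unbinding, and $1/\eps$ for catalysis. With $H=\eps h$ we get $\eps\dot h=(1+\kappa)(kX-h)$. The conservation laws change by $O(\eps)$, and substituting $h=kX$ restores the old system.

2. Give $E$ the total amount $1/\eps$, and multiply the binding constant by $\eps$. This multiplies the old binding rate by $1-\eps H$, which is a regular perturbation.

3. Give the new protein the total amount $\eps^2$, and the new phosphatase the total amount $1$. Let the six new constants be fixed positive multiples of $1/\eps$. The old equations change by $O(\eps)$. Divided by $\eps^2$, the four forms of the new protein are fast variables with sum one. At $\eps=0$, with the old concentrations frozen, they obey the linear equations of an irreducible Markov chain. Its stationary distribution is positive and exponentially stable.

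In each case Lemma~\ref{lem:pers} applies, and the new concentrations are positive.
\end{proof}

\section{A sharp condition for Hurwitz stability}\label{sec:threshold}

Let $L=2$. By Lemma~\ref{lem:schur}, instability requires $\Re Y<0$ somewhere in the closed right half-plane. In the language of circuit theory, $Y$ must fail to be a positive real function \cite{Bru31}. The following identity detects this.

\begin{prop}[Positivity certificate]\label{prop:cert}
For real $\omega$, the number $\Re Y(i\omega)$ has the sign of
\begin{equation}\label{cert}
\mathcal T(\omega)=\Bigl(d-\frac l8\Bigr)(\omega^2+e)^2+\frac l8(\omega^2-3e)^2+d(s^2-4e)\omega^2+(l+d)els.
\end{equation}
Moreover, $s^2>4e$.
\end{prop}

\begin{proof}
We have
\[
Y(i\omega)=\frac{e+ls-\omega^2+i\omega(s+l)}{(l+d)e-(l+d+s)\omega^2+i\omega\bigl(e+(l+d)s-\omega^2\bigr)}.
\]
The numerator times the conjugate of the denominator has real part
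\[
d\omega^4+\bigl(d(s^2-2e)-el\bigr)\omega^2+(l+d)e(e+ls).
\]
Comparing the coefficients of $\omega^4$, $\omega^2$ and $1$ shows that this is \eqref{cert}. Finally, $s>a_1+k_1\ge2\sqrt e$.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $L=2$, and fix $l_1,l_1^->0$.
\begin{enumerate}
\item If $l_1^-\ge l_1/8$, the positive steady state is Hurwitz stable for all values of the other parameters.
\item If $l_1^-<l_1/8$, the Jacobian at the positive steady state has nonreal eigenvalues with positive real part for some values of the other parameters. For some other values it has nonzero purely imaginary eigenvalues.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Suppose that $d\ge l/8$, as is the case here. Then $\mathcal T>0$. The function $Y$ has no poles in $\Re\lambda\ge0$ and vanishes at infinity. By the maximum principle, $\Re Y\ge0$ on that half-plane. Hence $\Re(1+c_1Y+Z)>1$ there, and Lemma~\ref{lem:schur} gives stability.

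2. By Prop.~\ref{prop:free}, we may choose the remaining symbols freely. Take $f_1$ so small that $d<l/8$. Take $a_1=k_1=N$, $b_1=k_1^-=1$ and $\omega=\sqrt3\,N$. As $N\to\infty$,
\[
\mathcal T(\omega)=16\Bigl(d-\frac l8\Bigr)N^4+O(N^3),\qquad Y(i\omega)=\frac{1+O(1/N)}{i\omega}.
\]
Fix $N$ so large that $Y(i\omega)$ has negative real and imaginary parts. For nonreal $\lambda_0$, there are unique real $\alpha,\beta$ with $-Y(\lambda_0)=\alpha+\beta\lambda_0$. Both are positive at $\lambda_0=i\omega$. By continuity, both are positive at some nearby nonreal $\lambda_0$ with $\Re\lambda_0>0$. With $c_1=1/\alpha$, this $\lambda_0$ is a zero of the nonconstant function
\begin{equation}\label{limitchar}
1+c_1Y(\lambda)+c_1\beta\lambda.
\end{equation}

In the second layer take $a_2=k_2=n$, $b_2=c_1\beta n^2$, $c_2=1/n$, and let the other four symbols be $1$. As $n\to\infty$, we have $Z(\lambda)\to c_1\beta\lambda$ uniformly near $\lambda_0$. By Rouch\'e's theorem and Lemma~\ref{lem:schur}, $G$ has an eigenvalue tending to $\lambda_0$. Fix a large $n$.

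Now increase $f_1$ alone until $d\ge l/8$. By the proof of part 1, $G$ becomes stable. Zero is never an eigenvalue, because $Y(0)$ and $Z(0)$ are positive. Thus a nonzero eigenvalue meets the imaginary axis on the way.
\end{proof}

\section{An example of a supercritical Hopf bifurcation}\label{sec:hopf}

In \eqref{limitchar}, the lower layer acts as a differentiator: the bound kinase follows the time derivative of the free kinase. We now carry out this limit in the nonlinear system, with $d=0$. Consider the network
\begin{equation}\label{net2}
\begin{gathered}
P_1\xrightarrow{1/\eps}D_1\xrightarrow{1}S_1\xrightarrow{1}C_1\xrightarrow{1}P_1,\\
S_2+P_1\xrightarrow{1/(\gamma\eps^2)}C_2\xrightarrow{1/\eps}P_2+P_1,\qquad P_2\xrightarrow{\eps}S_2.
\end{gathered}
\end{equation}
Give the first protein the total amount $\eps^{-1}+3$, and the second $\eps^{-3}+\eps^{-1}$.

\begin{prop}\label{prop:hopf}
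For small $\eps>0$, the mass action system of \eqref{net2} undergoes a supercritical Hopf bifurcation at a value of $\gamma$ near $3/8$.
\end{prop}

\begin{proof}
Define $p,w$ by $P_1=\eps p$ and $S_2+C_2=(1+\gamma w)/\eps$. With the abbreviation $z=3-D_1-S_1-C_1-\eps p$, the conservation laws give
\[
C_2=\eps^{-1}+z,\qquad S_2=\gamma w/\eps-z,\qquad P_2=\eps^{-3}-\gamma w/\eps.
\]
The system is exactly
\begin{gather*}
\dot D_1=p-D_1,\qquad \dot S_1=D_1-S_1,\qquad \dot C_1=S_1-C_1,\qquad \gamma\dot w=-z-\eps\gamma w,\\
\eps^3\dot p=1-wp+\eps z(1+p/\gamma)+\eps^2(C_1-p).
\end{gather*}
Lemma~\ref{lem:pers} applies on $w>0$, with $p=1/w$. The reduced system is
\begin{equation}\label{red2}
\dot D_1=\frac1w-D_1,\quad \dot S_1=D_1-S_1,\quad \dot C_1=S_1-C_1,\quad \gamma\dot w=D_1+S_1+C_1-3.
\end{equation}
It has the steady state $(1,1,1,1)$, near which all concentrations are positive for small $\eps$.

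\emph{The eigenvalues.} The eigenvalues of the Jacobian $J$ of \eqref{red2} are the roots of
\[
\chi(\lambda)=\gamma\lambda(1+\lambda)^3+\lambda^2+3\lambda+3.
\]
At $\gamma=3/8$ we have $8\chi(\lambda)=(\lambda^2+3)(3\lambda^2+9\lambda+8)$. Two roots are $\pm i\omega$ with $\omega=\sqrt3$, and the other two have negative real part. The crossing is transversal, since at $\lambda=i\omega$
\[
\Re\frac{d\lambda}{d\gamma}=-\Re\frac{\lambda(1+\lambda)^3}{\chi'(\lambda)}=\Re\frac{32}{-1+9\sqrt3\,i}=-\frac8{61}.
\]

\emph{The Lyapunov coefficient.} Let $\mathbf e$ be the unit vector in the $D_1$ direction. The nonlinear part of \eqref{red2} is $\bigl((w-1)^2-(w-1)^3+\cdots\bigr)\mathbf e$. Its second and third derivatives are
\[
\mathbf B(x,y)=2x_wy_w\,\mathbf e,\qquad \mathbf C(x,y,z)=-6x_wy_wz_w\,\mathbf e.
\]
The $w$-component of $(\lambda-J)^{-1}\mathbf e$ is $H(\lambda)=(\lambda^2+3\lambda+3)/\chi(\lambda)$.

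Let $q$ and $\ell$ be right and left eigenvectors for $i\omega$, with $q_w=1$ and $\ell q=1$. Then $\ell\mathbf e$ is the residue of $H$ at $i\omega$. By \cite[Sec.~5.4]{Kuz04}, the first Lyapunov coefficient is
\begin{multline*}
\frac1{2\omega}\Re\,\ell\Bigl[\mathbf C(q,q,\bar q)-2\mathbf B\bigl(q,J^{-1}\mathbf B(q,\bar q)\bigr)+\mathbf B\bigl(\bar q,(2i\omega-J)^{-1}\mathbf B(q,q)\bigr)\Bigr]\\
=\frac1\omega\Re\Bigl[\ell\mathbf e\,\bigl(-3+4H(0)+2H(2i\omega)\bigr)\Bigr].
\end{multline*}
From the factorization of $\chi$,
\[
\ell\mathbf e=-\frac{3(1+9\sqrt3\,i)}{61},\qquad H(0)=1,\qquad H(2i\omega)=\frac{-384+4\sqrt3\,i}{1317}.
\]
The coefficient therefore equals
\[
-\frac{3}{61\cdot1317\,\omega}\Re\bigl[(1+9\sqrt3\,i)(549+8\sqrt3\,i)\bigr]=-\frac{333}{61\cdot439\,\omega}<0.\qedhere
\]
\end{proof}

\section{Three layers}\label{sec:three}

We now use the differentiator limit twice, once for $C_2$ and once for $C_3$. Consider the network
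\begin{equation}\label{net3}
\begin{gathered}
P_1\rightleftharpoons S_1,\qquad S_2+P_1\rightleftharpoons C_2\to P_2+P_1,\qquad P_2\rightleftharpoons D_2\to S_2,\\
S_3+P_2\rightleftharpoons C_3\to P_3+P_2,\qquad P_3\to S_3.
\end{gathered}
\end{equation}
Its unbinding ratios $\kappa_2,\kappa_3$ and $\rho:=\rho_2$ are prescribed, and we put $\mu=1+\rho$. The abbreviations of the previous sections are no longer in force. There are four further positive parameters $\nu,l,\eta,\eps$. They will be chosen in this order, each of the last three small in terms of its predecessors.

\subsection{Reduction to four variables}

Give $P_1\to S_1$, $S_1\to P_1$, $P_2\to D_2$ and $P_3\to S_3$ the rate constants $1/\eps$, $\eps$, $\mu/\eps$ and $\nu l$, respectively. The others are
\[
k_2=\frac1\eps,\qquad k_2^+=\frac{1+\kappa_2}{\eta\eps^3},\qquad l_2=l,\qquad k_3=\frac1{\mu\eps},\qquad k_3^+=\frac{1+\kappa_3}{\mu\eps},
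\]
with the unbinding constants determined by the ratios.

\begin{lemma}\label{lem:red3}
Any finite collection of stable periodic orbits, and any horseshoe, of
\begin{equation}\label{red3}
\begin{cases}
\dot W=V, & \dot\varphi=g-\mu l\varphi,\\
\dot V=\eta/W-1+\varphi,\qquad & \dot g=-\varphi-\nu lg-lV,
\end{cases}
\qquad W>0,
\end{equation}
persists in the mass action system of \eqref{net3} for small $\eps>0$ and suitable total amounts.
\end{lemma}

\begin{proof}
Introduce slow variables $T,W,v,x,y$ and fast variables $p,q$ by
\[
\begin{aligned}
S_1&=1-\eps T, & P_1&=\eps^2p, & C_2&=1+\eps T-\eps^2p,\\
S_2&=W-\eps T+\eps^2p, & P_2&=1+\eps q, & D_2&=(\eps^{-1}+v)/l,\\
S_3&=\eps^{-2}-x/\eps-y+\eps q,\quad & P_3&=(\mu\nu l\eps^3)^{-1}+x/\eps,\quad & C_3&=\eps^{-2}+y-\eps q.
\end{aligned}
\]
These formulas fix the total amounts of the first and third proteins. We fix that of the second by requiring $W+y+v/l=0$. On compact sets with $W,p>0$, all concentrations are positive for small $\eps$.

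The equations for $S_1$, $S_2+C_2$, $D_2$, $P_2+C_3$ and $P_3$ become, in this order,
\begin{gather*}
\dot T=1-p-\eps T,\qquad \dot W=v-T+\eps p,\qquad \dot v=\mu l(q-v),\\
\dot y=T+\rho v-\mu q-\eps p,\qquad \dot x=(y-\eps q)/\mu-\nu lx.
\end{gather*}
The two remaining complexes satisfy
\[
\dot C_2=\frac{1+\kappa_2}{\eps}\Bigl(\frac{S_2p}{\eta}-C_2\Bigr),\qquad
\dot C_3=\frac{1+\kappa_3}{\mu\eps}(S_3P_2-C_3).
\]
Since $\eps^2\dot p=\eps\dot T-\dot C_2$ and $\eps\dot q=\dot y-\dot C_3$, we obtain
\[
\eps^3\dot p=(1+\kappa_2)\Bigl(1-\frac{Wp}\eta\Bigr)+O(\eps),\qquad
\eps^3\dot q=\frac{1+\kappa_3}{\mu}(x-q)+O(\eps),
\]
with polynomial remainders. Lemma~\ref{lem:pers} applies on $W>0$, with $p=\eta/W$ and $q=x$.

In the reduced system, put
\[
V=v-T,\qquad \varphi=\mu l(x-v),\qquad g=l(y-\mu\nu lx).
\]
Then $\varphi=\dot v$, $g=\mu l\dot x$ and $l\dot y=-lV-\varphi$, and \eqref{red3} follows. The functions $W,V,\varphi,g$ are coordinates on the hyperplane $W+y+v/l=0$. Indeed, if they all vanish, then $T=v=x$ and $y=\mu\nu lx$, which forces $x=0$.
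\end{proof}

\subsection{The impact limit}

In \eqref{red3}, we may read $W$ as the height of a ball above a repelling floor. The \emph{impact system} consists of \eqref{red3} with $\eta=0$, together with the rule that $V$ changes sign when $W$ reaches zero. Its \emph{impact map} $\Pi$ sends the state $(V,\varphi,g)$ just after one impact to the state just after the next. We consider only flights that begin and end with $V\ne0$. Near such a flight, $\Pi$ is a local diffeomorphism that depends smoothly on $l$, including at $l=0$.

\begin{lemma}\label{lem:impact}
Fix $l$. For small $\eta>0$, finitely many linearly stable fixed points of $\Pi$ yield as many stable periodic orbits of \eqref{red3}. Likewise, a horseshoe of $\Pi$ yields a horseshoe of \eqref{red3}.
\end{lemma}

\begin{proof}
By compactness, there is $w_0>0$ such that the flights under consideration, and all nearby ones, meet the strip $0\le W\le w_0$ only at their two ends, with $|V|$ bounded away from zero. The return map of the impact system to $\{W=w_0,\,V>0\}$ is smoothly conjugate to $\Pi$. It suffices to show that the return map of \eqref{red3} converges to it in $C^1$ as $\eta\to0$. In $W\ge w_0$ the perturbation is regular, so only the strip needs attention.

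Write $z=(\varphi,g)$, $\dot z=\Gamma(V,z)$ and $F=\varphi-1$. The quantity $E=V^2/2-\eta\log W$ satisfies $\dot E=VF$.

For $\eta^3\le W\le w_0$, use $W$ as the independent variable:
\[
\frac{dE}{dW}=F,\qquad \frac{dz}{dW}=\frac{\Gamma(V,z)}V,\qquad V=\pm\sqrt{2E+2\eta\log W}.
\]
Here $\eta\log W\to0$ uniformly. The right-hand sides and their $(E,z)$-derivatives thus converge uniformly to those with $\eta=0$. Hence the downward and upward passage maps converge in $C^1$ to those of the impact system between $W=w_0$ and $W=0$.

For $W\le\eta^3$ we have $\dot V>0$, and we use $V$ as the independent variable:
\[
\frac{d(E,z)}{dV}=\frac{W}{\eta+WF}\,(VF,\Gamma),\qquad W=\exp\frac{V^2/2-E}{\eta}.
\]
The right-hand side is $O(\eta^2)$, and its $(E,z)$-derivatives are $O(\eta)$. The orbit enters and leaves this region at $V=\mp\sqrt{2E+6\eta\log\eta}$. These crossings are uniformly transversal, because $d(V^2/2-E)/dV=V+O(\eta^2)$. So $V$ runs through a bounded interval, whose endpoints have bounded derivatives with respect to the initial data. In the variables $(E,z)$, the passage map is therefore the identity up to $O(\eta)$ in $C^1$. As $V$ has changed sign, its limit is the impact rule.
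\end{proof}

\subsection{The impact map}

Put $\xi=\varphi+lV$ and $\psi=g-l$. During a flight,
\[
\dot V=\xi-1-lV,\qquad \dot\xi=\psi-\rho l\xi+O(l^2),\qquad \dot\psi=-\xi-\nu l\psi+O(l^2).
\]
At an impact, $\psi$ is unchanged, and $\xi$ increases by $2l$ times the outgoing velocity. We describe the state after an impact by coordinates $(\theta,u,B)$, with $B>0$ and $\theta$ taken modulo $2\pi$:
\[
\xi=B\cos\theta,\qquad \psi=-B\sin\theta,\qquad u=V-B\sin\theta.
\]
A hat denotes the value after the next impact.

For $l=0$, the flight is
\begin{equation}\label{flight}
W(t)=ut-t^2/2+B\bigl(\cos\theta-\cos(\theta+t)\bigr).
\end{equation}
If $\tau$ is its first positive zero, then $\hat V=\tau-u-B\sin(\theta+\tau)$, and
\begin{equation}\label{map0}
\hat\theta=\theta+\tau,\qquad \hat u=\tau-u-2B\sin\hat\theta,\qquad \hat B=B.
\end{equation}
This is the map of a ball on a vibrating table, see \cite{Hol82}.

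For $l>0$, the amplitude $B$ decays during the flight and jumps at the impact. Adding the two contributions gives
\begin{equation}\label{drift}
\begin{gathered}
\hat B=B+l\,\Phi(\theta,u,B)+O(l^2),\\
\Phi=2\hat V\cos\hat\theta-B\int_0^\tau\bigl(\rho\cos^2(\theta+t)+\nu\sin^2(\theta+t)\bigr)\,dt,
\end{gathered}
\end{equation}
where $\tau,\hat\theta,\hat V$ are evaluated at $l=0$. The first two components of \eqref{map0} change by $O(l)$. These estimates hold in $C^1$ on compact sets. We set
\[
B_*=\frac2{\rho+\nu}.
\]

\subsection{Arbitrarily many stable periodic orbits}

Weak damping can turn many elliptic points into sinks, as in \cite{FGHY96}. Here the additional variable $B$ must be controlled too.

\begin{prop}\label{prop:sinks}
Let $\rho>0$ be arbitrary, let $\nu=4$, and let $M\in\mathbb N$. For small $l>0$, the map $\Pi$ has at least $M$ linearly stable fixed points.
\end{prop}

\begin{proof}
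Fix $m\in\{1,\dots,M\}$. For $l=0$, $\theta=0$ and $u=\pi m$, the flight \eqref{flight} is
\[
W(t)=t(2\pi m-t)/2+B(1-\cos t).
\]
Thus $\tau=2\pi m$ and $\hat V=\pi m$, and $(0,\pi m,B)$ is a fixed point for every $B>0$. Differentiating $W(\tau)=0$ there gives $d\tau=2\,du$. Consequently,
\[
D\Pi=\operatorname{diag}(A,1),\qquad
A=\begin{pmatrix}1&2\\-2B&1-4B\end{pmatrix},\qquad
\Phi(0,\pi m,B)=2\pi m\Bigl(1-\frac B{B_*}\Bigr).
\]
We have $\det A=1$ and $\operatorname{tr}A=2-4B$. Since $0<B_*<1/2$, the eigenvalues of $A$ at $B=B_*$ are nonreal and have modulus one.

Consider the smooth equations $\hat\theta=\theta$, $\hat u=u$, $(\hat B-B)/l=0$. At $l=0$ they have the solution $(0,\pi m,B_*)$. Their Jacobian there is block triangular, with invertible diagonal blocks $A-\mathrm{Id}$ and $-2\pi m/B_*$. So $\Pi$ has a fixed point at distance $O(l)$, with multipliers $\sigma,\bar\sigma,\sigma_3$. The off-diagonal blocks of $D\Pi$ at this point are $O(l)$. Therefore
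\[
\sigma_3=\frac{\partial\hat B}{\partial B}+O(l^2)=1-\frac{2\pi m}{B_*}\,l+O(l^2).
\]

The flight equations have constant divergence $-(\mu+\nu)l=-(1+2/B_*)l$. The reflection preserves volume in $(V,\varphi,g)$, and at a fixed point the flight begins and ends with the same speed. The flight time is $2\pi m+O(l)$, so Liouville's formula gives
\[
|\sigma|^2\sigma_3=|\det D\Pi|=1-2\pi m\Bigl(1+\frac2{B_*}\Bigr)l+O(l^2).
\]
It follows that $|\sigma|^2=1-2\pi m(1+1/B_*)\,l+O(l^2)$. For small $l>0$ all three multipliers lie in the open unit disk, simultaneously for $m=1,\dots,M$.
\end{proof}

\subsection{A horseshoe}

We construct orbits whose flights last about $2\pi m$ or $2\pi(m+1)$, in any prescribed order. The argument adapts the anti-integrable method of Aubry and Abramovici \cite{AA90} to a slowly varying amplitude.

\begin{prop}\label{prop:horse}
Let $0<\rho<1/10$ and $\nu=1/10-\rho$. For small $l>0$, the map $\Pi$ has a horseshoe.
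\end{prop}

\begin{proof}
Here $B_*=20$. Let $m$ be a large integer. For $j\in\{0,1\}$, use the coordinates
\[
\theta,\qquad \beta=\theta+2u-2\pi(m+j),\qquad r=B/20,
\]
and the norm $\max\{|\theta|/2,|\beta|,|r|\}$. Let $\mathcal B_j$ be the closed ball of radius $1/4$ about $(0,0,1)$ in these coordinates. The two boxes $\mathcal B_0,\mathcal B_1$ are disjoint.

\emph{The map on the boxes.} On the boxes $u=\pi m+O(1)$, and $B$ is bounded. The function \eqref{flight} increases for $t<u-B$ and decreases for $t>u+B$. In between, it is positive when $m$ is large. So it has exactly one positive zero $\tau$, which is simple and satisfies
\[
\tau=2u+\frac{2B}{\tau}\bigl(\cos\theta-\cos(\theta+\tau)\bigr).
\]
Hence $\tau=2u+O(1/m)$ in $C^1$. By \eqref{drift}, also $\Phi/(2\pi m)=\cos\beta-r+O(1/m)$ in $C^1$. Put $\delta=2\pi ml/20$. From the coordinates of $\mathcal B_j$ to those of $\mathcal B_{j'}$, the map $\Pi$ reads
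\begin{equation}\label{boxmap}
\begin{cases}
\hat\theta=\beta+R_1,\\
\hat\beta=2\beta-\theta-80\,r\sin\beta+2\pi(j-j')+R_2,\\
\hat r=(1-\delta)r+\delta(\cos\beta+R_3).
\end{cases}
\end{equation}
By choosing first $m$ large and then $l$ small, we make $R=(R_1,R_2,R_3)$ as small as we wish in $C^1$, and we ensure $0<\delta<1$.

\emph{Orbits with a given itinerary.} Fix $(j_n)\in\{0,1\}^{\mathbb Z}$. A sequence of points $z_n=(\theta_n,\beta_n,r_n)\in\mathcal B_{j_n}$ is an orbit if and only if, for all $n$,
\begin{equation}\label{fix}
\begin{aligned}
\theta_n&=\beta_{n-1}+R_1(z_{n-1}),\\
\beta_n&=\arcsin\frac{2\beta_n-\theta_n-\beta_{n+1}+2\pi(j_n-j_{n+1})+R_2(z_n)}{80\,r_n},\\
r_n&=\sum_{k\ge1}\delta(1-\delta)^{k-1}\bigl(\cos\beta_{n-k}+R_3(z_{n-k})\bigr).
\end{aligned}
\end{equation}
The right-hand sides define an operator $\mathcal K$ on such sequences, which form a closed ball of radius $1/4$ in the supremum norm.

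Suppose first that $R=0$. The first component of $\mathcal K$ has norm at most $1/8$ and Lipschitz constant $1/2$. In the second, the numerator has modulus less than $8$, and the denominator is at least $60$. So the fraction has modulus less than $2/15$ and Lipschitz constant at most $5/60+8/45<0.27$. Its arcsine has modulus less than $1/7$ and Lipschitz constant less than $1/2$. In the third component the weights sum to one. It therefore lies within $1/32$ of $1$ and has Lipschitz constant at most $1/4$.

These bounds do not depend on $\delta$ or on the itinerary. Thus, for $R$ small in $C^1$, the operator $\mathcal K$ maps the ball into its interior and has Lipschitz constant at most $3/4$. Every itinerary is then realized by exactly one orbit. Let $\Lambda$ be the compact set of points whose full orbit stays in $\mathcal B_0\cup\mathcal B_1$. The itinerary map $\Lambda\to\{0,1\}^{\mathbb Z}$ is a continuous bijection, hence a conjugacy with the shift.

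\emph{Hyperbolicity.} Along an orbit in $\Lambda$, consider
\[
\zeta_{n+1}=D\Pi(z_n)\zeta_n+h_n
\]
with a bounded sequence $h$. The rearrangement leading from \eqref{boxmap} to \eqref{fix} turns this, for bounded $\zeta$, into $\zeta=D\mathcal K\,\zeta+\tilde h$. Here $\|\tilde h\|\le K\|h\|$, where $K$ depends on $\delta$ but not on the orbit. Since $\|D\mathcal K\|\le3/4$, there is a unique bounded solution, and $\|\zeta\|\le4K\|h\|$. Unique bounded solvability for all bounded $h$ is equivalent to an exponential dichotomy, whose constants are controlled by this bound \cite[Thm.~7.6.5]{Hen81}. Hence $\Lambda$ is uniformly hyperbolic.
\end{proof}

\section{Cascades of any length}\label{sec:main}

We can now return from the smaller networks to \eqref{net}.

\begin{theorem}\label{thm:main}
Consider the mass action cascade \eqref{ode}, with all parameters positive.
\begin{enumerate}
\item If $L\ge2$, it admits a supercritical Hopf bifurcation, and hence a stable periodic orbit.
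\item If $L\ge3$, then for every $M$ and for any prescribed unbinding ratios, it admits at least $M$ stable periodic orbits in one compatibility class.
\item If $L\ge3$, then for any prescribed unbinding ratios with $\rho_2<1/10$, it admits a horseshoe.
\end{enumerate}
In each case the periodic orbits, or the horseshoe, exist on a nonempty open set of parameters.
\end{theorem}

\begin{proof}
For part 1, start from Prop.~\ref{prop:hopf}. Use Lemma~\ref{lem:lift} to insert the complex $D_2$, and then the enzymes $P_0,F_1,F_2$. Replace the unbinding constants that are still zero by small positive ones. This is a regular perturbation, and it yields the cascade with $L=2$.

For parts 2 and 3, fix $l$ as in Prop.~\ref{prop:sinks} or Prop.~\ref{prop:horse}. Then fix $\eta$ by Lemma~\ref{lem:impact}, and $\eps$ by Lemma~\ref{lem:red3}. This proves the claims for \eqref{net3}. Use Lemma~\ref{lem:lift} to insert $C_1,D_1,D_3$ with the prescribed ratios, and then the enzymes $P_0,F_1,F_2,F_3$. This yields the cascade with $L=3$.

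Further layers are appended by Lemma~\ref{lem:lift}. Openness follows from the persistence of hyperbolic sets.
\end{proof}

More generally, let layer $i$ be a sequential and distributive futile cycle with $n_i\ge1$ sites, one kinase and one phosphatase. Each modification follows the mechanism in \eqref{net}, and the fully phosphorylated form is the kinase of the next layer. We call this the cascade of type $(n_1,\dots,n_L)$.

\begin{cor}\label{cor:multi}
Under mass action kinetics, a cascade of any type with $L\ge2$ admits a supercritical Hopf bifurcation. If $L\ge3$, it admits a horseshoe, and it admits arbitrarily many coexisting stable periodic orbits.
\end{cor}

\begin{proof}
It suffices to add one site at a time. Let $S$ be the least phosphorylated form in a layer with kinase $K$ and phosphatase $F$. Add a form $A$ below it, with the reactions
\[
S+F\rightleftharpoons X\to A+F,\qquad A+K\rightleftharpoons U\to S+K.
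\]
Give $S+F\to X$ the constant $\eps$, and the other five reactions the constant $1/\eps$. Put $(X,A,U)=\eps^2(x,a,u)$. The old equations change by $O(\eps)$, and the new ones are
\[
\eps\dot x=SF-2x,\qquad \eps\dot a=x+u-Ka,\qquad \eps\dot u=Ka-2u.
\]
For fixed $S,F,K>0$, this fast system has the positive steady state $x=u=SF/2$, $a=SF/K$. Its characteristic polynomial is $(\lambda+2)(\lambda^2+(K+2)\lambda+K)$, which is Hurwitz stable. Lemma~\ref{lem:pers} applies.
\end{proof}

Type $(2,1)$ is the case left open by Hell and Rendall \cite{HR16}. Type $(1,2,2)$ is the MAPK cascade of Huang and Ferrell \cite{HF96}, whose number of stable periodic orbits thus has no bound independent of the parameters.

\section{Conclusion}\label{sec:conclusion}

Together with \cite{AS08}, Thm.~\ref{thm:main} shows that the cascade \eqref{net} converges to its steady state for all parameters if and only if it has a single layer. We close with three remarks.

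First, the two-layer cascade and the dual futile cycle both have twelve reactions and six-dimensional compatibility classes. The dual futile cycle can have several steady states, but it has no Hopf bifurcation under mass action \cite{Vas26}. The cascade has one steady state, and it can oscillate. By Prop.~\ref{prop:free}, no steady-state constraint is available to remove its symbolic instability.

Second, the oscillations rely on complexes that store a substantial amount of protein and release it with a delay. These are $D_1,C_1$ in Sec.~\ref{sec:hopf}, and $D_2$ in Sec.~\ref{sec:three}. The Michaelis--Menten reduction removes those delays. Its global convergence for two layers \cite{HR16} therefore does not extend to the full model.

Third, our constructions use widely separated scales, and we make no claim about measured parameter values. Our horseshoes are not attractors, and the bound $1/10$ in Thm.~\ref{thm:main} is not optimized. We do not know whether \eqref{ode} has strange attractors, whether two single-site layers suffice for chaos, or whether $\rho_1\ge1/8$ implies global convergence when $L=2$.

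\end{document}
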